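# Robust Graph Matching in Polynomial Time when a Constant Fraction of Nodes is Corrupt

Claude

*Autonomous unpublished manuscript*

## Abstract

Two correlated Erdős–Rényi graphs are to be matched after an adversary, who sees both graphs, rewires $\gamma n$ of their nodes. We give a deterministic polynomial-time estimator that correctly matches all but a fraction $48\gamma+e^{-\Omega(d)}$ of the nodes whenever $\gamma$ is below a constant. Both graphs may be attacked, and the average degree $d$ may be anything between a large constant and $n/2$. The edge correlation need only exceed Otter's threshold, about $0.582$, which is the best threshold known for sparse graphs even without an adversary. The tolerated fraction depends on neither $n$ nor $d$.

If the corrupt nodes connect at random and $d\ge C\log n$, the same estimator matches every uncorrupted node and no other node. These results answer a question of Ameen and Hajek.

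## 1 Introduction

Graph matching asks for the hidden correspondence between the nodes of two networks with correlated edges. It is used to de-anonymize social networks [2] and to compare protein interaction networks across species [3]. For correlated Erdős–Rényi graphs, much is known about both the statistical limits and the reach of efficient algorithms; Section 1.1 gives a summary.

Ameen and Hajek [1] observed that errors in such data are often attached to nodes, as with a hacked account or a protein on which an assay fails. They introduced a weak adversary, who rewires nodes at random, and a strong adversary, who rewires them arbitrarily. They proved guarantees for the $k$-core and maximum overlap estimators, neither of which is known to be efficiently computable. Their guarantee against the strong adversary also needs one graph to be intact. They left open what efficient estimators can achieve.

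The question is hardest for sparse graphs, including their main regime $d=\Theta(\log n)$. There, efficient algorithms identify a node by a signature built from the trees around it. A signature must carry about $\log n$ bits, so it uses statistics whose complexity grows with $n$. When a constant fraction of nodes is corrupt, the adversary can reach the immediate neighborhood of almost every node.

Our estimator does not identify nodes by signatures. It computes a *bounded* number of bits per node, which can be done robustly. These bits only reduce the $n^2$ possible pairs to a small constant fraction of candidates. We prove that this is enough: on the candidate pairs, the Kronecker product of the two centered adjacency matrices has small norm, apart from the true pairs and the pairs that touch a small set of damaged nodes. A leading eigenvector therefore points either to the true matching or to damaged nodes. A fractional matching built from such eigenvectors can use each damaged node only once, which limits the harm.

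**Contributions.** The following hold at every constant correlation above Otter's threshold.

1. *Strong adversary.* In polynomial time, all but $O(t)+ne^{-\Omega(d)}$ nodes can be matched when $t\le\gamma_0 n$ nodes of the two graphs are corrupt. The adversary may also edit a small constant times $n\sqrt d$ other node pairs, at a proportional cost in accuracy.
2. *Weak adversary.* For $d\ge C\log n$ and a small constant fraction of corrupt nodes, the estimator attains the exact guarantee that [1] proves for the $k$-core estimator.

### 1.1 Related work

Statistical thresholds without an adversary are given in [4]. Efficient matching of sparse graphs at constant correlation close to one was achieved in [5]. Otter's threshold was reached in [6, 7], and recently in near-quadratic time for polylogarithmic degrees [8]. At polynomial degree, any constant correlation suffices [9]. Low-degree lower bounds [10, 11] suggest that Otter's threshold cannot be beaten in polynomial time at polylogarithmic degree. None of these algorithms comes with a guarantee against corrupt nodes.

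The closest efficient result is due to Li [12]. It treats correlated Gaussian matrices at any constant correlation, with corruption confined to a principal minor of side $o(n/(\log n)^{20})$. We need a higher correlation. In return we allow sparse graphs, a constant fraction of corrupt nodes, and arbitrary edges between corrupt and uncorrupted nodes. For community detection, efficient node-robust algorithms appear in [13, 14].

Several ingredients are borrowed.

- Spectral filtering comes from robust statistics [16]. Its combination with clipping follows Ivkov and Schramm [15].
- Comparing signed tree counts follows [6]. Their Gaussian limit adapts the analysis of Jones and Pesenti [17] for Wigner matrices; see also [7].
- Leading eigenvectors of a matrix indexed by candidate pairs are a classical matching heuristic [3, 18].
- The last step counts common matched neighbors, as in seeded matching [5, 19].
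- Lemma 13 is a matrix-valued form of the Feige–Ofek bound [20]. Its proof uses the comparison of Bandeira and van Handel [21] and a Füredi–Komlós encoding [22]. Lemma 14 uses a standard decoupling argument [23].

The main new ingredients are the spectral bound on candidate pairs (Proposition 8) and its conversion into a robust matching (Lemma 9).

## 2 Preliminaries

**Notation.** For a matrix $M$, $\|M\|$ is the operator norm, $M_{S,T}$ is a submatrix, and $M_S=M_{S,S}$. For $g\in\mathbb R^n$, let $\|g\|_n^2=\frac1n\sum_u g_u^2$. The map $\mathsf{clip}_b$ truncates every entry to $[-b,b]$, and $\operatorname{sign}(0)=1$. For $R\subseteq[n]^2$, write $R[S]=R\cap(S\times S)$. The Kronecker product is indexed by ordered pairs, with $(A\otimes B)_{(u,v),(u',v')}=A_{uu'}B_{vv'}$.

We use the Chernoff, Hoeffding, McDiarmid and Bennett inequalities [24]. The last says that a sum $S$ of independent centered variables, each bounded by $b$ and with total variance at most $V$, satisfies
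$$\mathbb P(|S|\ge y)\le 2\exp\Big(-\frac{y}{2b}\log\Big(1+\frac{by}{V}\Big)\Big).\tag{1}$$
By Otter's theorem [25], there are $(1/\alpha_{\mathsf O}+o(1))^k$ unlabeled rooted trees with $k$ edges, where $\alpha_{\mathsf O}\approx0.338$. *Otter's threshold* is $\sqrt{\alpha_{\mathsf O}}>0.58$.

### 2.1 Correlated graphs and corruption models

**Definition 1 (CER model).** To sample $(G_1,G_2,\pi^*)\sim\mathsf{CER}(n,p,s)$, draw an Erdős–Rényi graph on $[n]$ with edge probability $p$. Form two subgraphs independently, each keeping every edge with probability $s$. Relabel the second by a uniform permutation $\pi^*$. The edge density, degree parameter and edge correlation are
$$q=ps,\qquad d=nq,\qquad \rho=\frac{s(1-p)}{1-q}.$$
We assume $q\le1/2$.

**Definition 2 (Corruptions).** The pair $(\tilde G_1,\tilde G_2)$ is a *$(t,f)$-corruption* of $(G_1,G_2)$ if there are node sets with $|\mathcal B_1|+|\mathcal B_2|\le t$ such that, for $i=1,2$, the graph $\tilde G_i\triangle G_i$ has maximum degree at most $f$ once $\mathcal B_i$ is deleted.

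The two models of [1] have $f=0$, $|\mathcal B_1|=\lambda\gamma n$ and $|\mathcal B_2|=(1-\lambda)\gamma n$.

- In the strong model $\mathsf{SCG}$, the sets and the new edges are arbitrary.
- In the weak model $\mathsf{WCG}$, the sets are uniform and independent of the graphs. Each pair meeting $\mathcal B_i$ is redrawn in graph $i$ from $\mathsf{Bern}(q)$.

For a graph $G$, let $\mathsf M(G)$ have zero diagonal and off-diagonal entries $(G\{u,v\}-q)/\sqrt{d(1-q)}$. Each off-diagonal entry $a$ satisfies
$$|a|\le d^{-1/2},\qquad a^2=\frac1n+\kappa a,\qquad\text{where }\kappa=\frac{1-2q}{\sqrt{d(1-q)}}\in[0,d^{-1/2}].\tag{2}$$

### 2.2 Matchings and estimators

A *matching* $\mu$ is a partial injection on $[n]$. We view it as a set of pairs, with indicator matrix $P_\mu$.

A *program* is a fixed finite sequence of operations on vectors, starting from the all-ones vector. Each operation is a linear combination, an entrywise product, a clipping, or a multiplication by the input matrix.

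Fix $\rho_0>\sqrt{\alpha_{\mathsf O}}$. The estimator uses a universal constant $L$ from Lemma 6 and the constants $\delta=1/400$ and $\theta=\delta/10$. It also uses an integer $k$ and one program $\Phi_T$ for each $T$ in the set $\mathcal T$ of unlabeled rooted trees with $k$ edges. These depend only on $\rho_0$ and are chosen in Proposition 8. Put $r=|\mathcal T|$ and $\beta=\rho_0^{k+1}/2$.

**Algorithm 1.** The input is $\tilde G_1,\tilde G_2$ and $q$.

1. **Filter.** Let $M=\mathsf M(\tilde G_1)$. Start with node weights $w=0$, and let $U$ always denote $\{u:w_u<1\}$. While $\|M_U\|>L$, take a unit eigenvector $x$ of $M_U$ whose eigenvalue has largest modulus. Add $\tau x_u^2$ to each $w_u$ with $u\in U$, using the largest $\tau$ that keeps all weights at most $1$. At the end, *discard* the nodes outside $U$ by zeroing their rows and columns. Call the result $\bar A$, and obtain $\bar B$ from $\tilde G_2$ in the same way.

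2. **Label.** Give node $u$ of the first graph the label $(\operatorname{sign}\Phi_T(\bar A)_u)_{T\in\mathcal T}$. Label the second graph likewise from $\bar B$. Let $\tilde R$ be the set of pairs $(u,v)$ whose labels have inner product at least $\beta r/2$.

3. **Fill.** Start with the $n\times n$ matrix $Y=0$. Call $(u,v)\in\tilde R$ *active* if row $u$ and column $v$ of $Y$ both have sum less than $1$. While the restriction of $\bar A\otimes\bar B$ to active pairs has an eigenvalue at least $\theta$, take a unit eigenvector $x$ for its largest eigenvalue. Add $\tau x_{(u,v)}^2$ to each active $Y_{uv}$, using the largest $\tau$ that keeps all row and column sums at most $1$. At the end, let $\mu_0=\{(u,v):Y_{uv}>1/2\}$.

4. **Refine.** Start from $\mu=\mu_0$. Repeat $\lceil\log_2n\rceil$ times: replace $\mu$ by a maximal matching in the bipartite graph $\{(u,v):(\bar AP_\mu\bar B)_{uv}\ge0.3\}$. Output the result $\hat\mu$.

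Every iteration of Step 1 or 3 saturates a node, row or column. The algorithm therefore makes at most $4n$ eigenvector computations, in dimension at most $n^2$. Its running time is polynomial, with an exponent that does not depend on $\rho_0$. We treat real arithmetic and eigenvector computations as exact. The eigenvector equation is used only in Lemmas 7 and 9, both of which have room for inverse-polynomial errors.

### 2.3 Recovery objectives

Let $\mathsf{ov}(\mu,\pi^*)=|\mu\cap\pi^*|$. As in [1], an estimator achieves *almost $\alpha$-recovery* if, for every $\varepsilon>0$, its overlap is at least $(\alpha-\varepsilon)n$ with probability $1-o(1)$.

## 3 Main Results

### 3.1 Results on the SCG Model

**Theorem 3.** *For every $\rho_0>\sqrt{\alpha_{\mathsf O}}$ there are constants $\gamma_0,d_0,c>0$ with the following property. Let $(G_1,G_2,\pi^*)\sim\mathsf{CER}(n,p,s)$ with $\rho\ge\rho_0$ and $d_0\le d\le n/2$. With probability $1-O(1/n)$, for every $t\le\gamma_0n$ and every $(t,\gamma_0\sqrt d)$-corruption of $(G_1,G_2)$, Algorithm 1 returns a matching with*
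$$\mathsf{ov}(\hat\mu,\pi^*)\ \ge\ n-48\,t-ne^{-cd}.$$

The loss of order $t$ is unavoidable, since even the weak adversary makes the corrupt nodes unrecoverable [1]. In sparse graphs a loss of $ne^{-O(d)}$ is also unavoidable, because of isolated nodes.

**Corollary 4.**

*(i) Let $s>\sqrt{\alpha_{\mathsf O}}$. There is $\gamma_0>0$, depending only on $s$, such that the following holds for all $\gamma\le\gamma_0$, all $\lambda\in[0,1]$ and all $C>0$. In the $\mathsf{SCG}$ model with $p=C\log(n)/n$, almost $(1-48\gamma)$-recovery is achievable in polynomial time against every adversary.*

*(ii) Suppose the adversary corrupts $t$ nodes and also edits $F$ arbitrary node pairs. Then the conclusion of Theorem 3 holds with $t$ replaced by $t+2F/(\gamma_0\sqrt d)$, provided this is at most $\gamma_0n$.*

### 3.2 Results on the WCG Model

**Theorem 5.** *Let $\rho_0$ and $\gamma_0$ be as in Theorem 3. There is a constant $C_*$ such that the following holds in the $\mathsf{WCG}$ model with $\rho\ge\rho_0$, $\gamma\le\gamma_0$ and $C_*\log n\le d\le n/2$. With probability $1-o(1)$, the output $\hat\mu$ equals the restriction of $\pi^*$ to $\{u:u\notin\mathcal B_1,\ \pi^*(u)\notin\mathcal B_2\}$.*

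## 4 Proof Outlines

This section derives the theorems from Lemma 6 and Proposition 8, which are proved in full in the appendices.

All claims hold however the algorithm breaks ties, so we may assume $\pi^*=\mathsf{id}$. Put $A=\mathsf M(G_1)$ and $B=\mathsf M(G_2)$. Over node pairs $e$, the vectors $(A_e,B_e)$ are i.i.d. and centered, with variances $1/n$ and covariance $\rho/n$. The phrase "as $d\to\infty$" refers to an arbitrary sequence of parameters with $d\to\infty$, $d\le n/2$ and $\rho\ge\rho_0$.

### 4.1 The SCG Model

Call $u$ *atypical* if $(AB)_{uu}<0.55$ or if its degree exceeds $2d$ in $G_1$ or $G_2$. Let $Z_0$ be the set of atypical nodes. Let $Z_0^+$ consist of $Z_0$ and its neighbors in $G_1\cup G_2$. Let $A^\circ,B^\circ$ be $A,B$ with the rows and columns in $Z_0$ zeroed.

**Lemma 6.** *There are universal constants $c_1>0$ and $L>4$ such that, for $d$ above a universal constant, the following hold with probability $1-O(1/n)$:*

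*(i) $|Z_0^+|\le ne^{-c_1d}$;*

*(ii) $\|A^\circ\|,\|B^\circ\|\le L/4-1$;*

*(iii) $|(AB)_{uv}|\le0.05$ for all $u\ne v$.*

We first show that the filter discards few nodes.

**Lemma 7.** *If $\|M_{Z^c}\|\le L/4$, then Step 1 discards at most $3|Z|$ nodes outside $Z$.*

*Proof.* In one iteration, let $\omega$ be the eigenvalue, so $|\omega|=\|M_U\|>L$. Write $x=y+z$, with $z$ supported on $Z$ and $y$ on $Z^c$. Pairing $M_Ux=\omega x$ with $y-z$ gives
$$\omega(\|y\|^2-\|z\|^2)=y^\top My-z^\top Mz.$$
The right side has modulus at most $|\omega|(\|y\|^2/4+\|z\|^2)$. Hence $\|y\|^2\le\frac83\|z\|^2$. The total weight outside $Z$ is therefore at most three times the weight on $Z$, which is at most $|Z|$. Each discarded node has weight $1$. ∎

Say that a symmetric matrix $M$ is *$\zeta$-close* to $A$ if $\|M\|\le L$ and $\|(M-A)_{Z^c}\|\le\zeta$ for some set $Z$ with $|Z|\le\zeta n$. The next proposition is the core of the paper.

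**Proposition 8.** *For every $\varepsilon\in(0,1)$ one can choose $k$, the programs $\Phi_T$ and $\zeta>0$, depending only on $\varepsilon$ and $\rho_0$, so that the following holds with probability $1-o(1)$ as $d\to\infty$. Whenever $\bar A,\bar B$ are $\zeta$-close to $A,B$, there is a set $W$ of at most $\varepsilon n$ nodes such that:*

*(i) $(u,u)\in\tilde R$ for all $u\notin W$;*

*(ii) the submatrix of $\bar A\otimes\bar B$ with rows $\{(u,v)\in\tilde R[W^c]:u\ne v\}$ and columns $\tilde R[W^c]$ has norm at most $\varepsilon$;*

*(iii) $\sum_{u,v\in S}\bar A_{uv}\bar B_{uv}\ge |S|^2/(2n)-\varepsilon n$ for all $S\subseteq W^c$.*

In the rest of this section, fix $\varepsilon=\delta^3/(10^5L^4)$ and the corresponding $k$, $\Phi_T$ and $\zeta$.

**Lemma 9.** *If $\|\bar A\|,\|\bar B\|\le L$ and some set $W$ with $|W|\le\varepsilon n$ satisfies (i)–(iii), then $\mathsf{ov}(\mu_0,\mathsf{id})\ge(1-\delta)n$.*

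*Proof.* Call a pair *bad* if it has a coordinate in $W$. Call it *false* if it is not bad and its two coordinates differ. In one iteration of Step 3, let $x_b$ and $x_f$ be the parts of $x$ on bad and false pairs. The eigenvalue is at least $\theta$, so the eigenvector equation on the false rows and (ii) give
$$\theta\|x_f\|\le\varepsilon+L^2\|x_b\|,\qquad\text{hence}\qquad\|x_f\|^2\le2\theta^{-2}\big(\varepsilon^2+L^4\|x_b\|^2\big).$$
Multiply by $\tau$ and sum over the iterations. The final $Y$ has total mass at most $n$. Its mass on bad pairs is at most $2\varepsilon n$, since each row and column has sum at most $1$. So its mass on false pairs is at most $6L^4\varepsilon n/\theta^2$. Its whole off-diagonal mass is then at most $8L^4\varepsilon n/\theta^2=0.008\,\delta n$.

Let $S$ be the set of $u\notin W$ for which $(u,u)$ is active at the end. Suppose $|S|\ge\delta n/2$. By (iii), the indicator vector of $\{(u,u):u\in S\}$ has Rayleigh quotient at least $\delta/4-2\varepsilon/\delta>\theta$. Step 3 would then not have stopped. Thus $|S|<\delta n/2$.

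If $u\notin W\cup S$, then by (i) row $u$ or column $u$ has sum $1$. Either $Y_{uu}>1/2$, or that row or column has off-diagonal mass at least $1/2$. The latter happens for at most $0.032\,\delta n$ nodes. In total, at most $(\varepsilon+0.532\,\delta)n\le\delta n$ diagonal pairs are missing from $\mu_0$. ∎

Proposition 8 is asymptotic in $d$. Robustness itself upgrades it to a high-probability statement at bounded $d$.

**Lemma 10.** *For $d$ above a constant, the following holds with probability $1-e^{-\Omega(n)}$. Whenever $\bar A,\bar B$ are $(\zeta/2)$-close to $A,B$, Steps 2 and 3 give $\mathsf{ov}(\mu_0,\mathsf{id})\ge(1-\delta)n$.*

*Proof.* Call $(G_1,G_2)$ *good* if this conclusion holds for all $\zeta$-close matrices. By Proposition 8 and Lemma 9, the probability of being good tends to $1$ along every sequence with $d\to\infty$. It is therefore at least $1/2$ whenever $d$ exceeds some constant.

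Group the edge variables of both graphs by their larger endpoint. This gives $n$ independent groups. Let $D$ be the least number of groups that must be changed to obtain a good pair. Then $D$ is $1$-Lipschitz in the groups and $\mathbb P(D=0)\ge1/2$. McDiarmid's inequality gives first $\mathbb ED\le\sqrt n$, and then $\mathbb P(D>\zeta n/2)=e^{-\Omega(n)}$.

If $D\le\zeta n/2$, then $(G_1,G_2)$ agrees with a good pair after deleting at most $\zeta n/2$ nodes. Matrices that are $(\zeta/2)$-close to $A,B$ are then $\zeta$-close to the matrices of that good pair. ∎

It remains to analyze Step 4. Call a symmetric matrix *tame* if its norm is at most $L$ and each entry $a$ satisfies $a^2\le1/n+\kappa a$. By (2), $\bar A$ and $\bar B$ are tame. On the event of Lemma 6, so are $A^\circ$ and $B^\circ$. Assume $d\ge2\cdot10^5L^2$.

**Lemma 11.** *Let $M,M'$ be tame, and let $\mu,\nu$ be matchings with $h=|\mu\triangle\nu|\le n/100$. There is a set $X$ of at most $h/10$ nodes such that $|(M(P_\mu-P_\nu)M')_{uv}|\le0.04$ for all $u,v\notin X$.*

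*Proof.* The matrix $P_\mu-P_\nu$ has norm at most $2$ and is supported on some $I\times J$ with $|I|,|J|\le h$. So the entry has modulus at most $2\|M_{u,I}\|\,\|M'_{v,J}\|$. Tameness gives
$$\|M_{u,I}\|^2\le0.01+d^{-1/2}|(M\mathbf 1_I)_u|.$$
Since $\|M\mathbf 1_I\|^2\le L^2h$, the right side exceeds $0.02$ for at most $10^4L^2h/d\le h/20$ nodes $u$. The same holds for $M'$ and $J$. ∎

**Lemma 12.** *Let $\nu\subseteq\mathsf{id}$ and $|Z|\le n/1000$. Suppose that for all $u,v\notin Z$, the entry $(\bar AP_\nu\bar B)_{uv}$ is at least $0.4$ if $(u,v)\in\nu$ and at most $0.2$ otherwise. If $|\mu_0\triangle\nu|\le n/100$, then $|\hat\mu\triangle\nu|\le10|Z|$.*

*Proof.* Consider a round that starts from $\mu$ with $h=|\mu\triangle\nu|\le n/100$. Let $Z'=Z\cup X$, with $X$ from Lemma 11. On pairs with both coordinates outside $Z'$, the bipartite graph of Step 4 coincides with $\nu$.

Let $\mu'$ be the new matching. Every pair of $\mu'\setminus\nu$ has a coordinate in $Z'$, so there are at most $2|Z'|$ such pairs. At most $|Z'|$ pairs of $\nu\setminus\mu'$ lie in $Z'$. By maximality, every other pair of $\nu\setminus\mu'$ is blocked by a pair of $\mu'\setminus\nu$. Each pair of $\mu'\setminus\nu$ blocks at most one of them, because it has at most one coordinate outside $Z'$. Hence
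$$|\mu'\triangle\nu|\le5|Z'|\le5|Z|+h/2\le n/100.$$
After $\lceil\log_2n\rceil$ rounds, the distance is an integer less than $10|Z|+1$. ∎

*Proof of Theorem 3.* Take $\gamma_0=\min(\zeta/10,10^{-4})$ and $c=c_1/2$. Take $d_0$ large enough for the preceding lemmas, and so that $9e^{-c_1d}\le\gamma_0$ and $108e^{-c_1d}\le e^{-cd}$ for $d\ge d_0$. Work on the events of Lemmas 6 and 10, and fix any corruption.

Outside $\mathcal B_i$, the edits change $\mathsf M(G_i)$ in at most $\gamma_0\sqrt d$ entries per row, each by at most $\sqrt{2/d}$. This change has norm at most $\sqrt2\gamma_0$. So Lemma 7 applies to $\mathsf M(\tilde G_i)$ with $Z=\mathcal B_i\cup Z_0$.

Let $Z_1$ be the union of $\mathcal B_1$, $\mathcal B_2$, $Z_0^+$ and all discarded nodes. Then
$$|Z_1|\le4t+9ne^{-c_1d}\le5\gamma_0n.$$
It follows that $\bar A,\bar B$ are $(\zeta/2)$-close to $A,B$. Lemma 10 gives
$$|\mu_0\triangle\mathsf{id}|\le2\delta n=n/200.\tag{3}$$

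Let $\nu$ be the identity on $Z_1^c$, so that $|\mu_0\triangle\nu|\le n/100$. For $u,v\notin Z_1$, we pass from $(\bar AP_\nu\bar B)_{uv}$ to $(AB)_{uv}$ in three steps.

- The sums $(\bar AP_\nu\bar B)_{uv}$ and $(A^\circ P_\nu B^\circ)_{uv}$ differ in at most $2\gamma_0\sqrt d$ terms, each by at most $2/d$. The difference is at most $0.01$.
- By Lemma 11, $(A^\circ P_\nu B^\circ)_{uv}$ is within $0.04$ of $(A^\circ B^\circ)_{uv}$, provided $u,v$ avoid a set $X$ with $|X|\le|Z_1|/10$.
- Neither $u$ nor $v$ has a neighbor in $Z_0$. So $(AB)_{uv}-(A^\circ B^\circ)_{uv}=|Z_0|q^2/(d(1-q))\le|Z_0|/n\le0.01$.

For such $u,v$ we have $(AB)_{uu}\ge0.55$, and $|(AB)_{uv}|\le0.05$ if $u\neq v$. Lemma 12 therefore applies with $Z=Z_1\cup X$. It gives $|\hat\mu\triangle\nu|\le11|Z_1|$, and so
$$\mathsf{ov}(\hat\mu,\mathsf{id})\ge n-12|Z_1|\ge n-48t-ne^{-cd}.\qquad∎$$

*Proof of Corollary 4.* For (i), note that $\rho\to s$ and $d\to\infty$, and apply Theorem 3 with any $\rho_0\in(\sqrt{\alpha_{\mathsf O}},s)$. For (ii), declare a node corrupt if it meets more than $\gamma_0\sqrt d$ of the edits. There are at most $2F/(\gamma_0\sqrt d)$ such nodes. ∎

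### 4.2 The WCG Model

*Proof of Theorem 5.* The observed pair is a $(\gamma n,0)$-corruption, so (3) holds with probability $1-o(1)$. Each $\tilde G_i$ is an Erdős–Rényi graph of density $q$. For large $C_*$, with probability $1-o(1)$ all its degrees are at most $2d$. Lemma 13 below then gives $\|\mathsf M(\tilde G_i)\|\le L$, so Step 1 discards nothing.

Condition on $\mathcal B_1,\mathcal B_2$, and let $\nu$ be the identity on $(\mathcal B_1\cup\mathcal B_2)^c$. Each entry of $\mathsf M(\tilde G_1)P_\nu\mathsf M(\tilde G_2)$ is a sum of independent terms bounded by $1/d$, with total variance at most $1/d$. Its mean is at least $\rho(1-\gamma-1/n)\ge0.55$ on the pairs of $\nu$, and is $0$ elsewhere. By (1) and a union bound, for large $C_*$ all entries are within $0.1$ of their means with probability $1-o(1)$. Lemma 12 with $Z=\emptyset$ gives $\hat\mu=\nu$. ∎

## 5 Discussion

**Nodes versus edges.** The corrupt nodes meet about $\gamma nd$ edges or more. It is essential to our labels that these edges lie on few nodes, because $O(n\sqrt d)$ freely placed edits can make $G_1$ regular.

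To see this, first use at most $n$ edits to make the average degree an integer. Then repeatedly move one endpoint of an edge from a node of degree above the average to a node of degree below it. Each move lowers the total degree deviation by $2$, and that deviation is typically $O(n\sqrt d)$.

On a regular graph, every program returns a constant vector. So the order $n\sqrt d$ in Corollary 4(ii) is the limit for labels of this kind. We do not prove that the problem becomes hard beyond it.

**Correlation and constants.** An improvement of the condition $\rho>\sqrt{\alpha_{\mathsf O}}$ at polylogarithmic degree would also improve the known algorithms without an adversary, against the evidence of [10, 11]. At polynomial degree the condition is not needed without an adversary [9], and we make no optimality claim there.

The proof gives a very small $\gamma_0$ and a very large $d_0$, and the factor $48$ is not optimized. Unlike the $k$-core result of [1], Theorem 5 needs $\gamma$ small and $C_*$ large.

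## 6 Conclusion

Sparse correlated random graphs can be matched in polynomial time when a constant fraction of the nodes in both graphs is adversarial, down to the best correlation threshold known without corruption. A bounded amount of local information per node suffices, because a global spectral step supplies the rest. It remains open to find the largest fraction of corrupt nodes that an efficient estimator can tolerate, and to decide whether a constant fraction of arbitrary edge edits can be tolerated at logarithmic degree.

## Appendix A: Spectral Estimates

In this appendix, $C$ and $C'$ denote universal constants.

**Lemma 13.** *There are universal constants $C_0,d_1$ with the following property. Let $H$ be a random graph on $[n]$ with independent edges of probabilities $q_{uv}\le q\le1$, where $q_{uu}=0$ and $d=nq\ge d_1$. Let $\Theta_{uv}=\Theta_{vu}^\top$ be deterministic square matrices of a common size at most $n$, each of norm at most $1$. Let $U=\{u:\deg_H(u)\le2d\}$. With probability at least $1-n^{-3}$,*
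$$\big\|\big((H\{u,v\}-q_{uv})\Theta_{uv}\big)_{u,v\in U}\big\|\le C_0\sqrt d.$$

*Proof.* **Symmetrization.** Let $H'$ be an independent copy of $H$, and let $\mathbb E'$ average over it. Let $\Gamma$ be the subgraph of $H\triangle H'$ induced on its nodes of degree at most $4d$. Put $N_{uv}=(H\{u,v\}-H'\{u,v\})\,\Gamma\{u,v\}$, and let $N_\Theta$ be the block matrix $(N_{uv}\Theta_{uv})$.

For $u,v\in U$, the entry $N_{uv}$ differs from $H\{u,v\}-H'\{u,v\}$ only if $u$ or $v$ has degree above $2d$ in $H'$. Even given the status of $\{u,v\}$, each of these two events has probability at most $e^{-d/4}$. Therefore
$$|H\{u,v\}-q_{uv}-\mathbb E'N_{uv}|\le2(H\{u,v\}+q)\,e^{-d/4}.$$
These errors have row sums at most $6de^{-d/4}\le1$. So the norm in the lemma is at most $1+\mathbb E'\|N_\Theta\|$. Since $\|N_\Theta\|\le4d$ always, Markov's inequality reduces the lemma to
$$\mathbb P\big(\|N_\Theta\|>C'\sqrt d\big)\le n^{-5}.\tag{4}$$

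Given $H\triangle H'$, the signs of $N$ on the edges of $\Gamma$ are independent and uniform. Let $\ell=\lceil\log n\rceil$. Let $\mathsf{ev}(\Gamma)$ count the closed walks of length $2\ell$ in $\Gamma$ that use every edge an even number of times. Then $\mathbb E[\operatorname{tr}N_\Theta^{2\ell}\mid\Gamma]\le n\,\mathsf{ev}(\Gamma)$. So (4) follows from Markov's inequality once we show that
$$\mathsf{ev}(\Gamma)\le n^3(Cd)^\ell\quad\text{with probability at least }1-n^{-6}.\tag{5}$$
Put $\Delta=\lceil4d\rceil$.

**The case $d\ge\log n$.** Classify the even walks by their pattern of repeated nodes. A pattern has $v\le\ell+1$ nodes. It is realized by at most $n\Delta^{v-1}$ walks in $\Gamma$, and by at least $\Delta^v$ walks in the complete graph on $\Delta+\ell$ nodes. Hence $\mathsf{ev}(\Gamma)\le n\,\mathbb E\operatorname{tr}\Xi^{2\ell}$, where $\Xi$ is a symmetric random sign matrix of size $\Delta+\ell$ with zero diagonal.

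The standard bound $\mathbb P(\|\Xi\|>C(\sqrt{\Delta+\ell}+y))\le4e^{-y^2}$ [26, Section 4.4] gives $\mathbb E\|\Xi\|^{2\ell}\le(C'(\Delta+\ell))^\ell$. Since $\Delta+\ell\le7d$, this proves (5).

**The case $d<\log n$.** Let $\chi=\lceil4\log(2ed)\rceil+14$. Count subgraphs by choosing their nodes, a spanning tree and the remaining edges. The expected number of connected subgraphs of $H\triangle H'$ with $v\le\ell+1$ nodes and $v+\chi$ edges is at most
$$(2ed)^v(2v^2d/n)^\chi\le n^{2\log(2ed)-\chi/2}\le n^{-7}.$$
So, with probability at least $1-n^{-6}$, every connected subgraph with at most $\ell$ edges satisfies $|E|\le|V|+\chi$. Assume this.

An even walk traces such a subgraph. Let $F$ be its $2$-core, or the starting node if the subgraph is a tree. When $F$ has edges, $\sum_u(\deg_F(u)-2)\le2\chi$. So all degrees in $F$ are at most $2\chi+2$, and the degrees that are at least $3$ sum to at most $6\chi$.

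At the cost of a factor $2\ell$, shift the walk so that it starts in $F$. Record which of the following six types each step has. The last column bounds the number of choices for the step, given the types and the earlier steps.

| Type | Step | Choices |
|---|---|---|
| 1 | outside $F$, moving away from $F$ | $\Delta$ |
| 2 | outside $F$, moving toward $F$ | $1$ |
| 3 | first traversal of an edge of $F$ | $\Delta$ |
| 4 | second traversal of an edge of $F$, from a node of $F$-degree $2$ | $2$ |
| 5 | any other second traversal of an edge of $F$ | $2\chi+2$ |
| 6 | later traversal of an edge of $F$ | $2\chi+2$ |

Let $n_i$ be the number of steps of type $i$. Then $n_1=n_2$ and $n_3=n_4+n_5$, so $n_1+n_3+n_6/2=\ell$. Also $n_5\le6\chi$. For large $d_1$ we have $2\chi+2\le\sqrt\Delta$. We also have $(2\chi+2)^{6\chi}\le n$, since $\chi=O(\log\log n)$. Thus
$$\mathsf{ev}(\Gamma)\le2\ell\,n\,6^{2\ell}\,2^\ell\,\Delta^\ell\,(2\chi+2)^{6\chi}\le n^3(72\Delta)^\ell,$$
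which proves (5). ∎

*Proof of Lemma 6.* Part (ii) is Lemma 13 with scalar blocks, taking $L=4(\sqrt2C_0+1)$.

For (iii), apply (1) to $(AB)_{uv}$ with $b=1/d$ and $V=1/n$. The failure probability is at most $2\exp(-\frac d{40}\log(1+\frac n{20d}))$. This bound decreases in $d$, and is $O(n^{-5})$ for $d\ge200$. Take a union bound over $u\ne v$.

For (i), the sum $(AB)_{uu}$ has mean at least $0.57$, terms bounded by $1/d$, and variance at most $1/d$. By (1) and Chernoff's bound, $\mathbb P(u\in Z_0)=e^{-\Omega(d)}$. Put
$$f_u=(1+\deg_{G_1}(u)+\deg_{G_2}(u))\,\mathbf 1\{u\in Z_0\}.$$
Then $|Z_0^+|\le\sum_uf_u$. By Cauchy–Schwarz, $\mathbb Ef_u^2\le\frac14e^{-2c_1d}$ for a small universal $c_1$ and large $d$.

The variable $f_u$ depends only on the pairs containing $u$. In the orthogonal (Hoeffding) decomposition over node pairs, a nonempty set of pairs therefore contributes to at most two of the $f_u$. Hence $\operatorname{Var}(\sum_uf_u)\le2\sum_u\mathbb Ef_u^2$. Chebyshev's inequality gives $\mathbb P(\sum_uf_u>ne^{-c_1d})\le2/n$. ∎

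For a pair $e$, let $E_e$ be the adjacency matrix of the single edge $e$. For a set $\Omega$ of pairs, put $A^\Omega=\sum_{e\in\Omega}A_eE_e$. Define the bilinear product
$$A\odot B=\sum_{e\ne f}A_eB_f\,E_e\otimes E_f.$$
This is the Kronecker product with its correlated terms removed.

**Lemma 14.** *Fix $K$ and $\eta\in(0,1/4)$. Let the following be deterministic: sets $\Omega,\Omega'$ of pairs, node sets $V_1,\dots,V_K$ of size at most $\eta n$, and a map $a:[n]\to[K]$. Put $R=\{(u,v):v\in V_{a(u)}\}$. As $d\to\infty$, with probability $1-o(1)$ uniformly in these choices, there is a set $Z$ of at most $n/d$ nodes such that*
$$\|(A^\Omega\odot B^{\Omega'})_{R[Z^c]}\|\le21\,C_0^2\sqrt\eta.$$

*Proof.* For $i,j\in[K]$, fix a set $S_{ij}\supseteq V_i\cup V_j$ of exactly $n'=\lceil2\eta n\rceil$ nodes. For a set $\Lambda$ of pairs, define two node sets.

- $D_1(\Lambda)$ contains the nodes meeting more than $2d$ edges of $G_1\cap\Lambda$.
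- $D_2(\Lambda)$ contains the nodes with more than $2n'q$ neighbors in some $S_{ij}$ in the graph $G_2\cap\Lambda$.

Both sets increase with $\Lambda$. Take $Z=D_1(\Omega)\cup D_2(\Omega')$. Chernoff's bound gives $\mathbb E|Z|\le(K^2+1)ne^{-2\eta d/3}$, so $|Z|\le n/d$ with probability $1-o(1)$.

Fix $\Lambda$. Let $\Pi_i$ be the coordinate projection onto $V_i\setminus D_2(\Omega'\setminus\Lambda)$. Apply Lemma 13 with scalar blocks inside each $S_{ij}$. With probability $1-O(n^{-3})$, all the matrices $\Theta^{ij}=\Pi_iB^{\Omega'\setminus\Lambda}\Pi_j$ have norm at most $3C_0\sqrt\eta$.

These matrices depend only on pairs outside $\Lambda$, so they are independent of $A^{\Omega\cap\Lambda}$. Condition on them. Apply Lemma 13 to $G_1\cap\Omega\cap\Lambda$, with blocks $\Theta^{a(u)a(v)}/(3C_0\sqrt\eta)$. After rescaling, the resulting block matrix contains
$$Q_\Lambda=(A^{\Omega\cap\Lambda}\otimes B^{\Omega'\setminus\Lambda})_{R[Z^c]}$$
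as a principal submatrix. So $\|Q_\Lambda\|\le5C_0^2\sqrt\eta$ with probability $1-O(n^{-3})$. Since $\|Q_\Lambda\|\le n^2$ always,
$$\mathbb E\big(\|Q_\Lambda\|-5C_0^2\sqrt\eta\big)_+=O(1/n).$$

Now let $\Lambda$ be a uniformly random set of pairs. The event $\{e\in\Lambda,\ f\notin\Lambda\}$ has probability $1/4$ if $e\ne f$, and $0$ if $e=f$. Also $Z$ does not depend on $\Lambda$. Hence $(A^\Omega\odot B^{\Omega'})_{R[Z^c]}=4\,\mathbb E_\Lambda Q_\Lambda$. Jensen's and Markov's inequalities finish the proof. ∎

## Appendix B: Tree Counts

All limits in this appendix are in probability as $d\to\infty$.

Let $M^1,\dots,M^J$ be symmetric random matrices with zero diagonal. Assume that the vectors $(M_e^j)_{j\le J}$ are i.i.d. over pairs $e$ and centered. Assume also that $|M_e^j|\le d^{-1/2}$ and $\mathbb EM_e^iM_e^j=\Sigma_{ij}/n$, where $\Sigma$ converges and $\Sigma_{jj}\le1$.

Let $H$ be a fixed connected loopless multigraph with an edge coloring $j(\cdot)$ by $[J]$. Define
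$$\mathsf{inj}(H)=\sum_{\phi:V(H)\to[n]\text{ injective}}\ \prod_{xy\in E(H)}M^{j(xy)}_{\phi(x)\phi(y)}.$$
A *doubled tree* is a tree in which each edge is replaced by two parallel edges.

**Lemma 15.** *If $H$ is a doubled tree, then $\mathsf{inj}(H)/n$ converges to the product, over its doubled edges with colors $i,j$, of $\lim\Sigma_{ij}$. Otherwise it converges to $0$.*

*Proof.* An edge of multiplicity one makes the expectation vanish. An edge of multiplicity $h\ge2$ contributes a factor of modulus at most $n^{-1}d^{-(h-2)/2}$. If $H$ has $v$ vertices and $e$ distinct edges, it follows that
$$|\mathbb E\,\mathsf{inj}(H)|\le n^{v-e}d^{-(|E(H)|-2e)/2}.$$
We have $v-e\le1$, with equality only for trees. So the right side is $o(n)$ unless $H$ is a doubled tree. For a doubled tree, the mean is computed directly.

Two embeddings contribute to the variance only if they share a pair. Their union is then connected, and there are boundedly many possible unions. By the bound above, the expectations of the products sum to $O(n)$. The products of the expectations sum to $O(n^{2v-2-2e})=O(1)$. So the variance is $O(n)$. ∎

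For a rooted $H$ and a matrix $M$, let $\mathsf{inj}_H(M)_u$ be the same sum with every edge evaluated in $M$ and the root mapped to $u$. Let $\mathsf{hom}_H(M)_u$ be this sum without the injectivity constraint.

A product of rooted injective sums at $u$ is a sum of rooted injective sums, one for each *gluing*. A gluing identifies the roots and possibly other vertices, but never two vertices of the same factor. Lemma 15 thus computes all limiting empirical moments by counting the gluings that are doubled trees.

For $T\in\mathcal T$, let $T^+$ be $T$ with a new root attached to the old root. Put $X_T(M)=\mathsf{inj}_{T^+}(M)$. Let $\mathsf{aut}(T)$ count root-preserving automorphisms.

**Lemma 16.** *The empirical law over $u\in[n]$ of $(X_T(M^j)_u)_{T\in\mathcal T,\,j\le J}$ converges weakly to a centered Gaussian law. The coordinates belonging to different trees are independent. For a given $T$, the covariance between colors $i$ and $j$ is $\mathsf{aut}(T)\lim\Sigma_{ij}^{k+1}$.*

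*Proof.* Consider a gluing of copies of the trees $T^+$ that is a doubled tree. Each copy uses exactly one edge at the root, and each such edge is used by exactly two copies. Only these two copies enter the branch below that edge. Every edge of the branch is covered twice, and each copy covers it at most once, so the two copies coincide.

The contributing gluings are therefore the pairings of the copies, together with a rooted isomorphism for each pair. This is Wick's formula for the stated law. A Gaussian law is determined by its moments. ∎

**Lemma 17.** *For each rooted tree $T$ there is a fixed finite combination of rooted trees $T'$ such that $\|\mathsf{inj}_T(A)-\sum_{T'}c_{T'}\mathsf{hom}_{T'}(A)\|_n\to0$.*

*Proof.* We have $\mathsf{hom}_T=\sum_H\mathsf{inj}_H$, summed over the loopless quotients $H$ of $T$. The limit of $\|\mathsf{inj}_H(A)\|_n^2$ is the number of gluings of two copies of $H$ into a doubled tree. If there is no such gluing, the term is negligible.

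Otherwise $H$ is a tree with edge multiplicities at most two. A double edge of one copy is not used by the other copy, which then cannot enter the branch below it. So all edges below a double edge are double, and the single edges form a subtree $H^\circ$ containing the root.

Now take two factors, each equal to $H$ or $H^\circ$. A gluing of them is a doubled tree exactly when it identifies the two copies of $H^\circ$ by an automorphism and identifies nothing else. So the three normalized inner products among $\mathsf{inj}_H(A)$ and $\mathsf{inj}_{H^\circ}(A)$ all tend to $\mathsf{aut}(H^\circ)$. Hence $\|\mathsf{inj}_H(A)-\mathsf{inj}_{H^\circ}(A)\|_n\to0$.

For a proper quotient $H$, the tree $H^\circ$ has fewer vertices than $T$. The lemma follows by induction. ∎

**Lemma 18.** *For each rooted tree $T$ and each $\varepsilon'>0$, there are a program $\Phi$ and $\zeta>0$ such that, with probability $1-o(1)$, every $M$ that is $\zeta$-close to $A$ satisfies $\|\Phi(M)-\mathsf{inj}_T(A)\|_n\le\varepsilon'$. The same holds with $B$ in place of $A$.*

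*Proof.* By Lemma 17 it suffices to approximate $\mathsf{hom}_T(A)$. By Lemma 15, each empirical moment of each such vector converges to a constant that depends only on the tree and the order of the moment. Below, $C_T$ depends only on $T$, and all bounds hold with probability $1-o(1)$ simultaneously for all $M$.

We use induction on the number of edges. A single vertex gives the all-ones vector.

Suppose the root has at least two children. Then $\mathsf{hom}_T(A)$ is the entrywise product of the vectors $g,g'$ of two smaller trees. Let $\tilde g,\tilde g'$ be their approximations. The sixth moments of $g$ and $g'$ are bounded, so
$$\|\mathsf{clip}_b(\tilde g)\,\mathsf{clip}_b(\tilde g')-gg'\|_n\le b\|\tilde g-g\|_n+b\|\tilde g'-g'\|_n+C_T/b.$$
Choose $b$ large, and then make the two approximations accurate enough.

Suppose the root has one child. Then $\mathsf{hom}_T(A)=Ag$, where $g$ is the vector of a smaller tree. Let $Z$ be the union of $Z_0^+$ and the exceptional set in the definition of closeness. By Lemma 6, $|Z|\le2\zeta n$.

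A node $u\notin Z$ has no neighbor in $Z_0$, so $|A_{uw}|\le\sqrt{2d}/n$ for all $w\in Z_0$. Therefore
$$|((A-A^\circ)g)_u|\le\sqrt{2d|Z_0|/n}\,\|g\|_n=o(1).$$
The matrix $M-A^\circ$ has norm at most $2L$, and its restriction to $Z^c$ has norm at most $\zeta$. Using the fourth moment of $g$,
$$\|\mathbf 1_{Z^c}(M-A^\circ)g\|_n\le\zeta\|g\|_n+2L\|\mathbf 1_Zg\|_n\le C_T\zeta^{1/4}.$$
On $Z$, any two clipped vectors differ by at most $2b$ in each entry. Also $\|\mathsf{clip}_b(Ag)-Ag\|_n\le C_T/b$. Combining these bounds,
$$\|\mathsf{clip}_b(M\tilde g)-Ag\|_n\le C_T/b+2b\sqrt{2\zeta}+L\|\tilde g-g\|_n+C_T\zeta^{1/4}+o(1).$$
Choose $b$ first, then the accuracy of $\tilde g$, and then $\zeta$. ∎

## Appendix C: Proof of Proposition 8

The labels depend on the same edges as the matrix to be bounded, so Lemma 14 does not apply directly. We split the edges into many groups, in the analysis only, and show that the labels barely depend on any two groups.

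**Parameters.** Recall that $\beta=\rho_0^{k+1}/2$ and $r=|\mathcal T|$. Put
$$m=\lceil1024(k+1)/\beta^2\rceil,\qquad\eta=2e^{-\beta^2r/512}.$$
Since $\rho_0^2>\alpha_{\mathsf O}$, the quantity $\beta^2r$ grows exponentially in $k$. This is the only place where Otter's threshold is essential. So $\eta$ decays doubly exponentially in $k$, while $m$ grows only exponentially. Fix $k\ge1$ so large that
$$(2m^2+1)\eta\le\varepsilon/4,\qquad21\,C_0^2\,m^2\sqrt\eta\le\varepsilon/4.$$
None of our choices depends on the sequence of parameters. So we may pass to a subsequence along which $\rho$ converges.

**Clean labels.** Let $\sigma_u(M)=(\operatorname{sign}X_T(M)_u)_{T\in\mathcal T}$, and put
$$R=\{(u,v):\langle\sigma_u(A),\sigma_v(B)\rangle\ge\beta r/2\}.$$
Assign each node pair independently and uniformly to one of the groups $\Omega_1,\dots,\Omega_m$. Put $A^{-ij}=A-A^{\Omega_i\cup\Omega_j}$, and define $B^{-ij}$ likewise.

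Lemma 16 applies jointly to $A$, $B$ and all these matrices. In the limit, the signs are uniform, and they are independent across trees. Two centered Gaussians with correlation $z$ have different signs with probability $\arccos(z)/\pi\le\sqrt{(1-z)/2}$. The product of their signs has mean $\frac2\pi\arcsin z$.

With probability $1-o(1)$, each of the following sets has at most $\eta n$ nodes.

(a) *The nodes $u$ with $(u,u)\notin R$.* In the limit, each product of signs has mean $\frac2\pi\arcsin(\rho^{k+1})\ge\beta$. By Hoeffding's inequality, the limiting fraction is at most $e^{-\beta^2r/8}$.

(b) *For each $i,j$, the nodes $u$ for which $\sigma_u(A)$ and $\sigma_u(A^{-ij})$ differ in more than $\beta r/16$ places, and likewise for $B$.* The limiting correlation of $X_T(A)$ and $X_T(A^{-ij})$ is at least $(1-2/m)^{(k+1)/2}\ge1-(k+1)/m$. So each sign differs with probability at most $\beta/32$. By Hoeffding's inequality, the limiting fraction is at most $e^{-\beta^2r/512}$.

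(c) *For each $i,j$ and each $a\in\{\pm1\}^r$, the set $V_a^{ij}=\{v:\langle a,\sigma_v(B^{-ij})\rangle\ge\beta r/4\}$.* By Hoeffding's inequality, the limiting fraction is at most $e^{-\beta^2r/32}$.

Let $W_1$ be the union of the sets in (a) and (b), so $|W_1|\le\varepsilon n/4$. Changing one sign changes an inner product by at most $2$. Hence, for all $i,j$,
$$R[W_1^c]\subseteq R^{ij}:=\{(u,v):v\in V^{ij}_{\sigma_u(A^{-ij})}\}.$$

**The clean spectral bound.** Fix $i,j$. Condition on the groups and on all edge variables outside $\Omega_i\cup\Omega_j$. This determines the sets $V_a^{ij}$ and the labels $\sigma_u(A^{-ij})$. It does not change the law of the edge variables in $\Omega_i\cup\Omega_j$.

By (c), Lemma 14 applies to $A^{\Omega_i}\odot B^{\Omega_j}$ and $R^{ij}$, with $K=2^r$. Let $W_2$ be the union of the $m^2$ sets that it provides, so $|W_2|\le m^2n/d=o(n)$. We have $A\odot B=\sum_{i,j}A^{\Omega_i}\odot B^{\Omega_j}$, and passing to a principal submatrix does not increase the norm. So with probability $1-o(1)$,
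$$\big\|(A\odot B)_{R[(W_1\cup W_2)^c]}\big\|\le\varepsilon/4.\tag{6}$$

The remainder is $A\otimes B-A\odot B=\sum_eA_eB_e\,E_e\otimes E_e$. In a row $(u,v)$ with $u\ne v$, its only possible nonzero entry is in column $(v,u)$, and has modulus at most $1/d$. So the remainder has norm at most $1/d$ on these rows.

For fixed $S$, the sum $\sum_{u,v\in S}A_{uv}B_{uv}$ has mean $\rho|S|(|S|-1)/n\ge|S|^2/(2n)-1$. It is twice a sum of independent terms bounded by $1/d$, with total variance at most $n/d$. By (1), it deviates from its mean by $\varepsilon n/4$ with probability $e^{-\Omega(nd)}$. A union bound over the $2^n$ sets shows that, with probability $1-o(1)$,
$$\sum_{u,v\in S}A_{uv}B_{uv}\ge\frac{|S|^2}{2n}-1-\frac{\varepsilon n}{4}\qquad\text{for all }S\subseteq[n].\tag{7}$$

**Passing to close matrices.** Choose $\varepsilon'>0$ with $2r(\varepsilon'+2\sqrt{\varepsilon'})\le\varepsilon/4$. Let $\Phi_T$ be the program that Lemma 18 gives for $T^+$ and $\varepsilon'$. Take $\zeta\le\varepsilon/(12L)$ small enough for all these programs. Let $\bar A,\bar B$ be any matrices that are $\zeta$-close to $A,B$.

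The entries $\Phi_T(\bar A)_u$ and $X_T(A)_u$ differ by more than $\sqrt{\varepsilon'}$ for at most $\varepsilon'n$ nodes. By Lemma 16, $|X_T(A)_u|\le\sqrt{\varepsilon'}$ for at most $2\sqrt{\varepsilon'}n$ nodes. At all other nodes the two signs agree. The same holds for $B$. So the labels of Step 2 equal the clean labels in both graphs outside a set $W_3$ of at most $\varepsilon n/4$ nodes.

Let $W$ be the union of $W_1$, $W_2$, $W_3$ and the two exceptional sets in the definition of closeness. Then $|W|\le\varepsilon n$ and $\tilde R[W^c]=R[W^c]$. This proves (i).

Finally,
$$\big\|\bar A_{W^c}\otimes\bar B_{W^c}-A_{W^c}\otimes B_{W^c}\big\|\le\zeta L+(L+\zeta)\zeta\le\varepsilon/4.$$
Together with (6) and the bound on the remainder, this shows that the norm in (ii) is at most $\varepsilon/2+1/d\le\varepsilon$. The sum in (iii) is the quadratic form of $\bar A\otimes\bar B$ at the indicator vector of $\{(u,u):u\in S\}$. It therefore differs from the sum in (7) by at most $\varepsilon n/4$, which proves (iii). ∎
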